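\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand\blam{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\bsig{{\boldsymbol\sigma}}
\newcommand\ts{\mathfrak{s}}
\newcommand\ttt{\mathfrak{t}}
\newcommand\tu{\mathfrak{u}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\tR{\widetilde{R}}
\newcommand\tS{\widetilde{S}}
\DeclareMathOperator\res{res}
\DeclareMathOperator\cont{cont}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\Shape{Shape}
\DeclareMathOperator\Rank{Rank}

\begin{document}

\title{Generalized Carter--Payne Homomorphisms from Seminormal Forms}
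\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Forsberg Conde's theorem that raising an $e$-small partition-shaped set of nodes produces a homomorphism between graded Specht modules of type A. The proof gives the degree of the map, its positivity, and the standard basis element to which the generator is sent. It replaces the diagram calculus by a congruence between two seminormal basis vectors.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a family of homomorphisms between Specht modules of cyclotomic quiver Hecke algebras of type A.

The family goes back to Carter and Payne~\cite{CP}. For the symmetric group in positive characteristic, they found a non-zero map $S^\lambda\to S^\mu$ whenever $\mu$ arises from $\lambda$ by raising nodes from one row to another and a divisibility condition holds. Lyle and Mathas~\cite{LM} constructed graded analogues in every level, for strips of fewer than $e$ nodes, where $e$ is the quantum characteristic. Witty~\cite{Witty} moved skew shapes between the components of a bipartition when $e=\infty$. Forsberg Conde~\cite{FC} then moved partition-shaped sets of nodes for arbitrary level and arbitrary $e$.

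To state his result, call a set of nodes a \emph{straight shape} if it is a translate of the diagram of a partition, and call it \emph{$e$-small} if some residue does not occur in it.

\begin{thm}[{\cite[Theorem 1.2]{FC}}]\label{T:Intro}
Suppose that the multipartition $\bmu$ is obtained from $\blam$ by moving a removable $e$-small straight shape to an earlier position, preserving its residues. Then some homogeneous homomorphism $S^\blam\to S^\bmu$ of positive degree sends the generator of $S^\blam$ to a standard basis element of $S^\bmu$.
\end{thm}

We prove the precise form of this statement, \cite[Theorem 6.1]{FC}, which specifies the degree and the basis element. It appears below as Theorem~\ref{T:Main}, with a slightly better lower bound on the degree.

The proof in \cite{FC} is diagrammatic. It develops a theory of stubborn and immobile strings, uses a maximal flow argument, evaluates diagrams by nested inductions with the braid and Garnir relations, and obtains positivity from a long case analysis. We use none of these steps and no result of \cite{FC}. We work instead in the graded form of Young's seminormal representation, due to Evseev and Mathas~\cite{EvM}, which depends on a parameter $x$. There one can write down a vector that satisfies all the relations of $S^\blam$ automatically. We show that, after rescaling, it is congruent modulo $x$ to the required basis element. The main step is to apply one product of dots $\prod(y_k-zx)$ for two values of $z$. Each value isolates a single seminormal vector, and the two products agree modulo $x$.

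Several ideas are borrowed. Comparing $S^\blam$ and $S^\bmu$ inside the restriction of $S^{\blam\cup\bmu}$ is the method of Ellers and Murray~\cite{ElM}, as developed in \cite{LM}. The target tableau comes from \cite{FC}, as does the plan of treating the intermediate shapes one at a time with dots on their main diagonals. Our Section~\ref{S:Rigid} does the job of \cite[Lemmas 6.8 and 6.10]{FC}. The use of seminormal forms to study the grading goes back to Hu and Mathas~\cite{HM10,HM16}. Rescaling a vector before specializing the parameter is modelled on the renormalized $R$-matrices of Kang, Kashiwara and Kim~\cite{KKK}.

Section~\ref{S:Background} fixes notation and states the general results that we quote. Section~\ref{S:Rigid} contains two lemmas on tableaux. In Section~\ref{S:Band} we prove the congruence for one group of rows, and in Section~\ref{S:Straight} we iterate it to prove the theorem.

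\section{Background}\label{S:Background}

\subsection{Partitions and tableaux}

Fix $e\in\Z_{\ge2}\cup\{\infty\}$ and a multicharge $\kappa$. Only finitely many residues will occur, so the case $e=\infty$ is the same as that of a large finite $e$. We therefore assume that $e$ is finite.

We identify a multipartition with its set of nodes $(r,c,m)$, indexed by row, column and component. Lift the $\kappa_m$ to integers that are very far apart. The \emph{content} of $N=(r,c,m)$ is $\cont N=c-r+\kappa_m$, and its \emph{residue} $\res N$ is the class of $\cont N$ modulo $e$. Thus a content determines a diagonal of one component.

The \emph{reading order} $<$ compares nodes by component, then row, then column. Rows of later components count as lower rows. A node is \emph{south-east} of $N$ if it is in the same component and its row and column indices are at least those of $N$. A subset of a multipartition is \emph{removable} if it contains every node south-east of any of its members. The \emph{corner} of a straight shape is its first node, and its \emph{rank} is the number of its nodes on the diagonal of the corner.

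Let $\Std(\bsig)$ be the set of standard tableaux of shape $\bsig$, and let $\ttt^\bsig$ be the one numbered in reading order. The transposition $s_k=(k,k+1)$ acts on entries from the right. The tableau $\ttt_{\downarrow k}$ consists of the entries $1,\dots,k$ of $\ttt$. We write $\ts\trianglerighteq\ttt$ if $\Shape(\ts_{\downarrow k})$ dominates $\Shape(\ttt_{\downarrow k})$ for all $k$. The \emph{residue sequence} of $\ttt$ lists the residues of the nodes containing $1,2,\dots$. The degree $\deg\ttt$ is a sum over $k$. Its $k$th term counts the addable nodes minus the removable nodes of $\Shape(\ttt_{\downarrow k})$ that lie below the node containing $k$ and have the same residue.

\subsection{Specht modules}

Let $R_n$ be the quiver Hecke algebra of type $A^{(1)}_{e-1}$, with its usual generators $e(\mathbf i)$, $y_k$, $\psi_k$. The dots $y_k$ have degree $2$, and $\psi_ke(\mathbf i)$ has degree $-(\alpha_{i_k},\alpha_{i_{k+1}})$. We use right modules.

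The graded Specht module $S^\bsig$ of \cite{BKW,KMR} is a module for the cyclotomic quotient $R_n^\Lambda$, generated by a vector $v_{\ttt^\bsig}$. It is defined over any commutative ring by base change from $\Z$. For each $\ttt\in\Std(\bsig)$, choose a reduced word taking $\ttt^\bsig$ to $\ttt$, and apply the corresponding product of $\psi$'s to $v_{\ttt^\bsig}$. The resulting vectors $v_\ttt$ form a basis, with $\deg v_\ttt=\deg\ttt$ \cite[Section 6]{KMR}. In particular,
\begin{equation}\label{E:Inv}
\deg\ttt=\deg\ttt^\bsig-\sum(\alpha_{\res N},\alpha_{\res N'}),
\end{equation}
where the sum is over the \emph{inversions} of $\ttt$, that is, the pairs $N<N'$ with $\ttt(N)>\ttt(N')$.

We choose the words by insertion. Let $\ttt^{(k)}$ be the tableau that numbers the first $k$ nodes by $1,\dots,k$ in the same relative order as $\ttt$, and agrees with $\ttt^\bsig$ elsewhere. If $N$ is the $k$th node and $j=\ttt^{(k)}(N)$, then $\ttt^{(k)}=\ttt^{(k-1)}s_{k-1}\cdots s_j$. Put
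\[
C_\ttt(N)=\psi_{k-1}\psi_{k-2}\cdots\psi_j .
\]
For a set $K$ of consecutive nodes, let $C_\ttt(K)$ be the product of the $C_\ttt(N)$ for $N\in K$, in reading order. We take $v_\ttt=v_{\ttt^\bsig}C_\ttt(\bsig)$. Any three strings that cross pairwise then do so in the pattern $\psi_1\psi_2\psi_1$, with the middle string on the left. So these words obey the convention of \cite[Section 2.4]{FC}.

\subsection{Seminormal forms}

Let $x$ be an indeterminate of degree $2$, written $x^2$ in \cite{EvM}. We need the following general result.

\begin{thm}[{\cite[Sections 3 and 4]{EvM}}]\label{T:Semi}
The relations of $R_n$ can be deformed to give graded $\Q[x]$-algebras $\tR_n$, compatible with the maps $\tR_n\to\tR_{n+1}$, such that $\tR_n/x\tR_n$ is $R_n$ over $\Q$ and the following hold for every multipartition $\bsig$ of $n$.
\begin{enumerate}
\item[(a)] There is a graded $\tR_n$-module $V^\bsig$ with a $\Q[x^{\pm1}]$-basis $\{f_\ttt\mid\ttt\in\Std(\bsig)\}$, where $\deg f_\ttt=\deg\ttt$. The idempotents $e(\mathbf i)$ select residue sequences. If $k$ and $k+1$ occupy the nodes $N$ and $N'$ of $\ttt$, then
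\[
f_\ttt y_k=(\cont N)\,xf_\ttt,\qquad
f_\ttt\psi_k=\beta(N,N')f_{\ttt s_k}+\frac{\delta_{\res N,\res N'}}{(\cont N'-\cont N)\,x}\,f_\ttt .
\]
The term in $f_{\ttt s_k}$ is omitted if $\ttt s_k$ is not standard. Otherwise $\beta(N,N')$ is non-zero and depends only on the two nodes. It equals $1$ if $N<N'$, or if the two residues are neither equal nor adjacent.
\item[(b)] The module $\tS^\bsig=f_{\ttt^\bsig}\tR_n$ has $\Q[x]$-basis $v_\ttt=f_{\ttt^\bsig}C_\ttt(\bsig)$, for $\ttt\in\Std(\bsig)$. The quotient $\tS^\bsig/x\tS^\bsig$ is the Specht module $S^\bsig$ over $\Q$, with its basis $v_\ttt$.
\end{enumerate}
\end{thm}

In (b), $\tS^\bsig$ is a cell module of \cite{EvM}. At $x=0$ it becomes the cell module of \cite{HM10}, which is identified with $S^\bsig$ in \cite[Section 6]{KMR}.

By (a), applying a word in the $\psi_k$ to $f_\ttt$ gives a sum over \emph{paths} through standard tableaux. At the letter $\psi_k$ a path either exchanges $k$ and $k+1$ or, if their residues are equal, may stay where it is. We call the second option a \emph{cut}. Every path contributes a non-zero multiple of the basis vector at its end, and all the end points have the same residue sequence. Cuts correspond to passing to a subword, and hence raise the end point in the dominance order \cite[Theorem 3.8]{Mathas}. So if $K$ consists of the nodes in positions $k+1,\dots,l$, then
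\begin{equation}\label{E:Tri}
f_{\ttt^{(k)}}C_\ttt(K)=f_{\ttt^{(l)}}+\bigl(\text{terms }f_\ts\text{ with }\ts\vartriangleright\ttt^{(l)}\bigr).
\end{equation}
In particular, $v_\ttt$ is $f_\ttt$ plus more dominant terms.

\section{Rigid Tableaux}\label{S:Rigid}

From now on $\blam$ and $\bmu$ are multipartitions of $n$ as in Theorem~\ref{T:Intro}. Put
\[
\bnu=\blam\cup\bmu,\qquad \mu^*=\bnu\setminus\blam,\qquad \lambda^*=\bnu\setminus\bmu .
\]
Then $\mu^*$ and $\lambda^*$ are removable straight shapes of $\bnu$, with $\mu^*$ the earlier one. Both are copies of a partition $\xi$, of size $\gamma$ say. Write $(p_1,p_2,\dots\mid q_1,q_2,\dots)$ for the arm and leg lengths of the diagonal hooks of $\xi$.

After shifting all residues, we may assume that the corners of $\mu^*$ and $\lambda^*$ have residue $0$. Their residues form the interval $J=\{-q_1,\dots,p_1\}$, which has fewer than $e$ elements. Therefore:
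\begin{equation}\label{E:Small}
\text{if two nodes of $\xi$ have equal or adjacent residues, one is south-east of the other.}
\end{equation}

A \emph{subshape} is a removable straight shape in $\bnu$ whose corner has residue $0$ and whose partition is contained in $\xi$. Each node $N$ of a subshape has a \emph{twin} $\bar N$, the node in the same position in $\mu^*$.

The first lemma concerns a bipartition $(\xi,\rho)$ in which both corners have residue $0$ and all residues lie in $J$.

\begin{lem}\label{L:Two}
Let $\tu$ and $\ttt$ be standard $(\xi,\rho)$-tableaux with the same residue sequence, where $\tu$ numbers $\rho$ before $\xi$. Call the entries of $\tu$ in $\xi$ \emph{extra}. Suppose that, in $\ttt$, the last node of each diagonal of $\rho$ holds an extra entry. Then $\rho\subseteq\xi$. If every node of $\rho$ holds an extra entry, then $\ttt$ is obtained from $\tu$ by exchanging the entry of each node of $\rho$ with that of the same node of $\xi$.
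\end{lem}

\begin{proof}
Let $L_i$ be the number of nodes of residue $i$ in $\rho$. Say that the last of them holds the $E_i$th extra entry of residue $i$, and put $E_i=0$ if $L_i=0$. We claim that $E_i=L_i$. By transposition it is enough to treat $i\geq0$. We use descending induction, starting where $L_i=0$.

Build $\ttt$ by inserting its entries in increasing order. The \emph{excess} of a component is its current number of entries of residue $i$ minus its number of entries of residue $i+1$. The excess is always $0$ or $1$. So an $i$-entry can only join a component of excess $0$, and an $(i+1)$-entry can only join one of excess $1$. Just before the extra entries arrive, the total excess is $L_i-L_{i+1}$. The extra entries of residues $i$ and $i+1$ then arrive alternately, beginning with $i$.

Suppose that $L_i=L_{i+1}>0$. The total excess is $0$ before each extra $i$-entry. Hence the $k$th extra $(i+1)$-entry joins the same component as the $k$th extra $i$-entry. Taking $k=E_{i+1}$ gives $E_i=E_{i+1}$.

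Suppose that $L_i=L_{i+1}+1$. Stop just after the $E_{i+1}$th extra $(i+1)$-entry, or just before the extra entries if $L_{i+1}=0$. The total excess is $1$. The excess of $\rho$ is $0$, because either $\rho$ has just received its last $(i+1)$-entry, or its only $i$-node is still empty. So the next $i$-entry cannot join $\xi$, and it fills the last $i$-node of $\rho$. Thus $E_i=E_{i+1}+1$, and the claim follows.

Since $\xi$ has at least $E_i$ nodes of residue $i$, we get $\rho\subseteq\xi$. If $\rho$ holds only extra entries, then its $i$-nodes hold the first $L_i$ extra $i$-entries. The other $i$-entries fill the corresponding diagonal of $\xi$ in increasing order. This is the tableau described.
\end{proof}

Next we divide $\bnu$ into groups of rows. The \emph{tail} of a row is its longest final segment with all residues in $J$, and the rest of the row is its \emph{head}. Link a row to the next one if some node of $\bnu$ lies directly beneath its tail. A \emph{band} is a maximal run of linked rows.

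Suppose that a tail has contents in $z+J$, where $z\equiv0\pmod e$, and that its row is linked to the next. The next row ends at a content between $z-q_1-1$ and $z+p_1-1$. So its tail either has contents in $z+J$, or is empty and ends the band. Hence
\begin{equation}\label{E:Band}
\text{all the tails of a band have contents in a single interval $z+J$.}
\end{equation}
Every subshape lies in the tails of one band. By \eqref{E:Band}, the subshapes in a band have their corners on one diagonal, so they are nested. The last row of $\mu^*$ is a whole tail with nothing beneath it, so it ends a band. The same is true of $\lambda^*$.

\begin{defn}
Let $K$ be the band containing $\mu^*$ or a lower band. A tableau $\tu\in\Std(\bnu)$ is \emph{adapted} to $K$ if it numbers
\begin{itemize}
\item first the nodes outside $\mu^*$ up to the end of $K$, in reading order,
\item then the nodes of $\mu^*$, in some order,
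\item and then the remaining nodes, in reading order.
\end{itemize}
\end{defn}

Fix a band $K$ below $\mu^*$ and a tableau $\tu$ adapted to it. Call the entries of $\tu$ in $K$ \emph{basic} and those in $\mu^*$ \emph{extra}. The \emph{home} of an entry is its node in $\tu$. For a subshape $\rho\subseteq K$, let $\tu^\rho$ be the standard tableau obtained by exchanging the entries of $N$ and $\bar N$ for all $N\in\rho$.

Let $T(\tu)$ be the set of standard tableaux $\ttt$ with the residue sequence of $\tu$ such that
\begin{enumerate}
\item[(i)] $\ttt$ agrees with $\tu$ outside $\mu^*\cup K$, and at all nodes whose residue is not in $J$;
\item[(ii)] no basic entry of $\ttt$ lies in a lower row than its home.
\end{enumerate}

\begin{lem}\label{L:Rigid}
Let $\ttt\in T(\tu)$ with $\ttt\ne\tu$, and let $\rho$ be the set of nodes of $K$ at which $\ttt$ and $\tu$ differ. Then $\rho$ is a subshape, and the entry whose home is the corner of $\rho$ lies in the corner of $\mu^*$. If $\rho$ holds only extra entries, then $\ttt=\tu^\rho$.
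\end{lem}

\begin{proof}
A standard filling of $\mu^*$ is determined by its residue sequence, so $\rho$ is not empty. By (ii), every entry of $\ttt$ in a row of $K$ is at least the first entry of $\tu$ in that row. By (i), the last node of the head keeps its entry. Hence the whole head keeps its entries, and $\rho$ lies in the tails. Now \eqref{E:Band} and (ii) show that a basic entry lying in $K$ is on the diagonal of its home, with its home to the south-east. In particular $\ttt(N)\ge\tu(N)$ for all $N\in K$.

Let $N\in\rho$. Then $\ttt(N)$ is extra, or its home is further down the diagonal of $N$. So the last node of each diagonal of $\bnu$ that meets $\rho$ is the only candidate for a node with no such home available, and if it lies in $\rho$ it holds an extra entry. Let $N'$ be a node immediately to the right of or beneath $N$. It lies in $K$, since $N$ is in a tail, and $\ttt(N')>\ttt(N)>\tu(N')$. Thus $N'\in\rho$. This shows that $\rho$ is removable, and therefore that the last node of each of its diagonals holds an extra entry.

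Let $M$ be the first node of $\rho$. The entry $\tu(M)$ cannot lie at an earlier node of $K$, so it lies in $\mu^*$. It is the smallest entry that has moved, so it occupies the corner of $\mu^*$. In particular $\res M=0$.

Let $\rho'\subseteq\rho$ be the straight shape formed by the nodes south-east of $M$. Basic entries lying in $\rho'$ have their homes in $\rho'$. If two neighbouring nodes of $\mu^*$ hold basic entries, their homes are on neighbouring diagonals by \eqref{E:Band}. So the home of the larger entry is south-east of the home of the smaller one. Working outwards from the corner, we see that all basic entries in $\mu^*$ have their homes in $\rho'$. Thus $\ttt$ and $\tu$ have the same set of entries in $\mu^*\cup\rho'$, and hence also in $K\setminus\rho'$. Since $\ttt\geq\tu$ at each node of $K$, they agree on $K\setminus\rho'$. So $\rho=\rho'$, and Lemma~\ref{L:Two} applied to $\mu^*\cup\rho$ completes the proof.
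\end{proof}

\section{Crossing One Band}\label{S:Band}

Keep $K$ and $\tu$ as above. Let $\tau$ be the largest subshape in $K$, or the empty set if there is none, and put $\tu^*=\tu^\tau$. For a tableau $\ttt$, write $\ttt^-=\ttt^{(k)}$, where $k$ is the number of nodes before $K$. Both $\tu^-$ and $(\tu^*)^-$ are adapted to the band preceding $K$, and they differ only in the order of the entries of $\mu^*$.

\begin{prop}\label{P:Band}
Put $\tu'=(\tu^*)^-$ and $r=\Rank\tau$.
\begin{enumerate}
\item[(a)] $f_{\tu'}C_{\tu^*}(K)=f_{\tu^*}$.
\item[(b)] $\omega x^rf_\tu-f_{\tu^*}\in x\,f_{\tu'}\tR_{n+\gamma}$ for some non-zero $\omega\in\Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $F=f_{\tu^-}C_\tu(K)$. Both $F$ and $f_{\tu'}C_{\tu^*}(K)$ are combinations of vectors $f_\ttt$ with $\ttt\in T(\tu)$. Indeed, the two words move only the entries of $\mu^*\cup K$. Each of their crossings involves a residue in $J$, so cuts do not affect the entries of other residues. This gives (i). Condition (ii) holds for $\tu$ and $\tu^*$, and hence for all more dominant tableaux, so it follows from \eqref{E:Tri}. If $\tau$ is empty, then $T(\tu)=\{\tu\}$ by Lemma~\ref{L:Rigid} and there is nothing more to prove. Assume that $\tau$ is not empty.

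(a) Let $\ttt\in T(\tu)$ with $\ttt\trianglerighteq\tu^*$. Then $\ttt$ has at least $|\tau|$ basic entries in $\mu^*$, and so at least $|\tau|$ extra entries in $K$. These lie in the subshape $\rho\subseteq\tau$ of Lemma~\ref{L:Rigid}. Hence they fill $\tau$, and $\ttt=\tu^*$. Now apply \eqref{E:Tri}.

(b) Write $F=\sum a_\ttt f_\ttt$, so that $a_\tu=1$. Let $z_0\neq z_1$ be the contents of the corners of $\mu^*$ and $\tau$. Let $D$ be the set of the $r$ entries of $\tu$ on the main diagonal of $\tau$, and put
\[
Y(z)=\prod_{k\in D}(y_k-zx).
\]
If $\ttt\in T(\tu)$ and $\ttt\neq\tu$, then Lemma~\ref{L:Rigid} puts an element of $D$ in the corner of $\mu^*$, so $f_\ttt Y(z_0)=0$. If $f_\ttt Y(z_1)\ne0$, then no element of $D$ lies on the diagonal $z_1$. The corner of $\tau$ must then hold an extra entry. So all of $\tau$ holds extra entries, and $\ttt=\tu^*$. Therefore
\begin{equation}\label{E:Key}
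FY(z_0)=(z_1-z_0)^rx^rf_\tu,\qquad FY(z_1)=(z_0-z_1)^rx^ra_{\tu^*}f_{\tu^*}.
\end{equation}
The difference $Y(z_0)-Y(z_1)$ is divisible by $x$. Moreover $f_{\tu^-}\in f_{\tu'}\tR_{n+\gamma}$: two standard orders on $\mu^*$ are connected by transpositions $s_k$ through standard orders, and by \eqref{E:Small} each corresponding $\psi_k$ acts with a single term of coefficient $1$. So (b) follows from \eqref{E:Key} once we know that $x^ra_{\tu^*}$ is a non-zero rational number.

\emph{It is non-zero.} We show that exactly one path leads from $\tu^-$ to $\tu^*$. Let $h+1$ be the smallest basic entry. The $k$th node of $K$ contributes the factor $\psi_{h+k+\gamma-1}\cdots\psi_{h+k}$ to $C_\tu(K)$. After this factor, the entries up to $h+k$ never move again, so they must already be placed as in $\tu^*$. Let $\tau^{(k)}$ be the part of $\tau$ among the first $k$ nodes of $K$. The next $\gamma$ entries then fill $\tau^{(k)}$ and the nodes of $\mu^*$ that are not twins of nodes of $\tau^{(k)}$. By Lemma~\ref{L:Two} for $(\xi,\tau^{(k)})$, they can do so in only one way. Thus the tableau after each factor is determined. The letters within a factor are distinct, so the whole path is determined.

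To construct the path, cut only when the entry of a node $N\in\tau$ meets the entry of its twin $\bar N$. During the factor of a node $N$, the decreasing entry sits at $N$, and after the cut, if there is one, at $\bar N$. The left and upper neighbours of these nodes hold entries that no longer move, except for neighbours of $N$ inside $\tau$. Those hold entries smaller than the entry of $\bar N$, which are not reached before the cut. So every exchange gives a standard tableau, and the path ends at $\tu^*$.

\emph{It has degree zero.} As $F$ is homogeneous, we must show that $\deg\tu^*=\deg\tu+2r$. We compare inversions, using \eqref{E:Inv}. By \eqref{E:Small}, inversions inside $\mu^*$ or inside $\tau$ contribute nothing. Let $N\in\tau$. In both tableaux, a node of $K\setminus\tau$ forms an inversion with exactly one of $N$ and $\bar N$. Now take a node of $\mu^*$ that is not the twin of a node of $\tau$, and whose residue is equal or adjacent to $\res N$. It is south-east of $\bar N$, so it forms an inversion with $N$ in both tableaux. The only other pairs that can change are the pairs $(\bar N,N')$ with $N,N'\in\tau$. All of them are inversions of $\tu$, and none is an inversion of $\tu^*$. If $L_i$ denotes the length of the $i$th diagonal of $\tau$, it follows that
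\[
\deg\tu^*-\deg\tu=\sum_{N,N'\in\tau}(\alpha_{\res N},\alpha_{\res N'})=\sum_{i\in\Z}(L_i-L_{i+1})^2=2r. \qedhere
\]
\end{proof}

\section{Moving Straight Shapes}\label{S:Straight}

Let $K_0,K_1,\dots,K_m$ be the bands from the one containing $\mu^*$ to the one containing $\lambda^*$. Let $\tau_j$ be the largest subshape in $K_j$, possibly empty. Thus $\tau_0=\mu^*$ and $\tau_m=\lambda^*$, and the non-empty $\tau_j$ are the maximal subshapes denoted by $\xi^0,\dots,\xi^c$ in \cite{FC}.

Let $\xi(N)$ be the number of nodes of $\mu^*$ with the same residue as $N$. Consider the rows that are below $\mu^*$ but not below $\lambda^*$, and put
\[
a=\sum_{N\text{ addable}}\xi(N),\qquad b=\sum_{N\text{ removable}}\xi(N),\qquad d=\sum_{j=1}^m\Rank\tau_j,
\]
where the first two sums run over the addable and removable nodes of $\bnu$ in these rows.

The \emph{copies} of a node of $\mu^*$ are the nodes in the same position in $\tau_0,\dots,\tau_m$, where these exist. For a $\bnu$-tableau $\ttt$, define $\pi_j(\ttt)$ by rotating the entries of the copies of each node in $\tau_0,\dots,\tau_j$. Each copy receives the entry of the next copy, and the last receives the entry of the copy in $\mu^*$.

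If $\ttt$ is adapted to $K_j$ or to a lower band, then $\pi_j(\ttt)$ is standard. Indeed, a subshape containing a copy of a node also contains earlier copies of its left and upper neighbours, so the new entries increase within each $\tau_i$. The $\tau_i$ are removable, and each receives entries larger than those of the other nodes in or above its rows that are north-west of it.

For $\bsig\in\{\blam,\bmu\}$ and $\ts\in\Std(\bsig)$, let $\ts^+\in\Std(\bnu)$ be obtained by filling $\bnu\setminus\bsig$ with $n+1,\dots,n+\gamma$ in reading order. Put $\ttt_0=(\ttt^\blam)^+$. Then $\pi_m(\ttt_0)=(\ttt^*)^+$ for a standard $\bmu$-tableau $\ttt^*$. This is the tableau $\ttt^*_\bmu$ of \cite[Section 6]{FC}.

\begin{thm}\label{T:Main}
Over $\Z$, and over any field, there is a homomorphism of $R_n^\Lambda$-modules
\[
\theta\colon S^\blam\langle a-b+2d\rangle\longrightarrow S^\bmu,\qquad \theta(v_{\ttt^\blam})=v_{\ttt^*}.
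\]
Its degree satisfies $a-b+2d\ge d\geq\Rank\xi>0$.
\end{thm}

\begin{eg}
Let $e=4$, $\kappa=(0,0,0)$ and $\bnu=((2,2),(2),(2,2))$. Take $\mu^*$ and $\lambda^*$ to be the first and third components. Each component is a band, and is its own largest subshape. We have
\[
\ttt_0=\left(\begin{matrix}7&8\\9&10\end{matrix}\ \middle|\ \begin{matrix}1&2\end{matrix}\ \middle|\ \begin{matrix}3&4\\5&6\end{matrix}\right),\qquad
\ttt^*=\left(\begin{matrix}1&2\\5&6\end{matrix}\ \middle|\ \begin{matrix}3&4\end{matrix}\ \middle|\ \varnothing\right).
\]
Here $a=1$ and $b=d=3$. So $\theta$ has degree $4$, and it sends $v_{\ttt^\blam}$ to $v_{\ttt^\bmu}\psi_4\psi_3\psi_5\psi_4$.
\end{eg}

We first iterate Proposition~\ref{P:Band}. Put $d_j=\Rank\tau_1+\dots+\Rank\tau_j$.

\begin{lem}\label{L:Iterate}
If $\tu$ is adapted to $K_j$, where $0\le j\le m$, then $\omega x^{d_j}f_\tu-v_{\pi_j(\tu)}\in x\tS^\bnu$ for some non-zero $\omega\in\Q$.
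\end{lem}

\begin{proof}
For $j=0$ we show that $v_\tu=f_\tu$. Let $f_\ttt$ occur in $v_\tu$. Then $\ttt$ agrees with $\tu$ outside the rows of $\mu^*$, and its $\gamma$ largest entries in those rows have residues in $J$. If these rows contain nodes outside $\mu^*$, then the node just left of the last row of $\mu^*$ is south-east of all of them, and its residue is not in $J$. So the $\gamma$ largest entries fill $\mu^*$, in the order determined by their residues. The other nodes are in reading order in $\tu$, and $\ttt\trianglerighteq\tu$. Hence $\ttt=\tu$.

Let $j>0$, and use the notation of Section~\ref{S:Band} for $K=K_j$. We have $\pi_j(\tu)=\pi_{j-1}(\tu^*)$, and $\pi_{j-1}$ only permutes entries among the nodes before $K$. Hence $\pi_j(\tu)^-=\pi_{j-1}(\tu')$ and $C_{\pi_j(\tu)}(K)=C_{\tu^*}(K)$. By our choice of reduced words,
\[
v_{\pi_j(\tu)}=v_{\pi_{j-1}(\tu')}\,C_{\tu^*}(K).
\]
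By induction, some vector $\omega'x^{d_{j-1}}f_{\tu'}$ with $\omega'\neq0$ lies in $\tS^\bnu$ and is congruent to $v_{\pi_{j-1}(\tu')}$ modulo $x\tS^\bnu$. Parts (a) and (b) of Proposition~\ref{P:Band} now give, in turn,
\[
v_{\pi_j(\tu)}\equiv\omega'x^{d_{j-1}}f_{\tu^*}\equiv\omega'\omega x^{d_j}f_\tu\pmod{x\tS^\bnu}.\qedhere
\]
\end{proof}

\begin{lem}\label{L:Positive}
We have $a-b+d\ge0$.
\end{lem}

\begin{proof}
Order the diagonals by component and then by decreasing content. The nodes that contribute to $a-b$ are the addable and removable nodes with contents in $z+J$, where $z$ runs over the diagonals of residue $0$ after that of $\mu^*$, up to and including that of $\lambda^*$. Likewise $d$ is the sum, over the same diagonals, of the rank $r_z$ of the largest subshape with corner on $z$. It suffices to show that each $z$ contributes at least $-r_z$ to $a-b$.

Work in the component $\nu$ containing $z$. Say that row $i$ \emph{ends at} the content of $(i,\nu_i)$, and similarly for columns, allowing empty rows and columns. Put $\chi(k)=1$ if a row ends at $k$, and $\chi(k)=0$ otherwise. Then $\chi(k-1)=0$ exactly when a column ends at $k$. The number of addable nodes of content $k$ minus the number of removable ones is $\chi(k-1)-\chi(k)$. Summing along each diagonal hook of $\xi$, we find that $z$ contributes
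\[
\sum_{k=1}^{\Rank\xi}\bigl(\chi(z-q_k-1)-\chi(z+p_k)\bigr).
\]
Suppose that $h>0$ of these terms equal $-1$. For each of them, a row ends at $z+p_k$ and a column ends at $z-q_k$. The diagonal $z$ starts in the first row or in the first column. So it meets all $h$ of these rows or all $h$ of these columns, and it has at least $h$ nodes. Its last $h$ nodes lie in the lowest $h$ rows ending at $z$ or more, and in the rightmost $h$ columns ending at $z$ or less. Hence the removable straight shape having these nodes as its main diagonal has $k$th arm at most $p_k$ and $k$th leg at most $q_k$. It is therefore a subshape, and $h\le r_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Regard $V^\bnu$ as an $\tR_n$-module. By Theorem~\ref{T:Semi}(a), the maps $f_\ts\mapsto f_{\ts^+}$ embed $V^\blam$ and $V^\bmu$ in $V^\bnu$. Let $U$ be the span of the $f_\ttt$ with $\Shape(\ttt_{\downarrow n})\ntrianglelefteq\bmu$. It is an $\tR_n$-submodule, and by \eqref{E:Tri} it is also spanned by the corresponding $v_\ttt$. So the remaining $v_\ttt$ form a $\Q[x]$-basis of $(\tS^\bnu+U)/U$.

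We first check that, modulo $U$, the embedding of $V^\bmu$ sends $v_\ts$ to $v_{\ts^+}$. For $\ts=\ttt^\bmu$ this follows from \eqref{E:Tri}, since every $\ttt\vartriangleright(\ttt^\bmu)^+$ has $\Shape(\ttt_{\downarrow n})\vartriangleright\bmu$. In general, let $N$ be the $k$th node of $\bmu$. Then $C_{\ts^+}(N)=C_{(\ttt^\bmu)^+}(N)\,C_\ts(N)$. The first factor involves only $\psi_i$ with $i\geq k$, so it commutes with $C_\ts(N')$ for all $N'<N$. The nodes of $\lambda^*$ contribute empty factors. Hence $v_{\ts^+}=v_{(\ttt^\bmu)^+}C_\ts(\bmu)$, as required.

Let $\tu$ be the tableau adapted to $K_m$ that numbers $\mu^*$ in reading order, and let $B$ be the set of nodes below $K_m$. Put $C=C_{\ttt_0}(B)=C_{(\ttt^*)^+}(B)$, so that $v_{\pi_m(\tu)}C=v_{(\ttt^*)^+}$. In the expansion of $f_\tu C$, the path without cuts gives $f_{\ttt_0}$. The first cut of any other path leaves in $\mu^*$ an entry that $\ttt_0$ has in $B$. So that path ends with an entry greater than $n$ in $B$, and its contribution lies in $U$. Multiplying the congruence of Lemma~\ref{L:Iterate} by $C$ therefore gives
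\begin{equation}\label{E:Final}
v_{(\ttt^*)^+}\equiv\omega x^df_{\ttt_0}\pmod{x\tS^\bnu+U}.
\end{equation}

Suppose that $g\in\tR_n$ annihilates $f_{\ttt^\blam}$. Then it annihilates $f_{\ttt_0}$, so $v_{(\ttt^*)^+}g\in x\tS^\bnu+U$ by \eqref{E:Final}. Write $v_{\ttt^*}g=\sum c_\ts v_\ts$ in $\tS^\bmu$. Then $v_{(\ttt^*)^+}g\equiv\sum c_\ts v_{\ts^+}$ modulo $U$, and so every $c_\ts$ is divisible by $x$. Thus $f_{\ttt^\blam}\mapsto v_{\ttt^*}$ defines a homomorphism $\tS^\blam\to\tS^\bmu/x\tS^\bmu$. It kills $x\tS^\blam$, and this gives $\theta$ over $\Q$. Over $\Z$, the Specht modules are free and $S^\blam$ is generated by $v_{\ttt^\blam}$. So $\theta$ restricts to the integral forms, and base change gives it over any field.

It remains to compute the degree. The congruence \eqref{E:Final} is between homogeneous vectors, modulo a graded subspace that does not contain $v_{(\ttt^*)^+}$. Hence $\deg(\ttt^*)^+=\deg\ttt_0+2d$.

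Let $\bsig\in\{\blam,\bmu\}$ and $\ts\in\Std(\bsig)$, and add the nodes of $\bnu\setminus\bsig$ in reading order. When a node $N$ is added, consider the addable and removable nodes below it. Those in the rows of $\bnu\setminus\bsig$ have contents strictly between $\cont N-e$ and $\cont N$, so they do not count. In lower rows, the addable and removable nodes with residue in $J$ are those of $\bnu$. Therefore
\[
\deg\ts^+-\deg\ts=\sum_{N\text{ addable}}\xi(N)-\sum_{N\text{ removable}}\xi(N),
\]
summed over the addable and removable nodes of $\bnu$ below $\bnu\setminus\bsig$. Subtracting the case $\ts=\ttt^*$ from the case $\ts=\ttt^\blam$ gives $\deg\ttt^*-\deg\ttt^\blam=a-b+2d$. This is at least $d$ by Lemma~\ref{L:Positive}, and $d\geq\Rank\tau_m=\Rank\xi$.
\end{proof}

\begin{rem}
Lemma~\ref{L:Rigid} uses the fact that $\mu^*$ has a single corner, which is why dots of one residue suffice in \eqref{E:Key}. We make no claim about the extension to skew shapes conjectured at the end of \cite{FC}.
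\end{rem}

\end{document}
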